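\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\abc}{\mathcal{ABC}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The structure of ABC-minimal connected graphs\\ with any number of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The atom-bond connectivity (ABC) index is an invariant of chemical graph theory that is computed from the degrees of adjacent vertices. Hosseini, Mohar and Ahmadi proved that a tree of given order with least ABC index consists, apart from $O(1)$ vertices, of copies of one branch on $365$ vertices, and Dimitrov and Du completed the description of these trees. We extend the structure theorem from trees to connected graphs with $n$ vertices and any number $m$ of edges. In every such graph with least ABC index, all but $O(1)$ vertices lie in one clique or in copies of the same branch. We determine the minimum up to an additive constant that depends on neither $n$ nor $m$. We also prove a stability theorem: a graph whose index exceeds the minimum by $t$ has only $O(t+1)$ more vertices outside such branches than a minimizer has. Finally, a large complete graph with equally many of these branches at each vertex is the unique minimizer for its order and size.
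\end{abstract}

\section{Introduction}

Topological indices assign numbers to molecular graphs in order to relate the shape of a molecule to its chemical properties. The atom-bond connectivity index was proposed by Estrada et al.\ \cite{Estrada} as a model for the enthalpy of formation of alkanes. It has since become the subject of an extensive extremal theory, which is surveyed in \cite{survey}.

All graphs in this paper are simple, and $d_v$ is the degree of the vertex $v$. The \emph{ABC index} of a graph $G$ is
$$\abc(G)=\sum_{uv\in E(G)}f(d_u,d_v),\qquad\text{where}\quad f(x,y)=\sqrt{\frac{x+y-2}{xy}}.$$
For $n\ge2$ and $n-1\le m\le\binom n2$, let $\gamma(n,m)$ be the least ABC index of a connected graph with $n$ vertices and $m$ edges. The connected graphs attaining it are called \emph{ABC-minimal}.

Let $B_3$ be the rooted tree formed by three paths of length two that start at the root. Let $C_z$ be the rooted tree whose root has $z$ sons, each being the root of a copy of $B_3$. A \emph{$C_z$-branch attached at $u$} is a copy of $C_z$ that is joined to the rest of the graph by a single edge, going from its root to $u$. A $C_{52}$-branch has $365$ vertices. We put
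$$c_0=\frac{1+26\sqrt{55}+156\sqrt{106}}{365\sqrt{53}}\approx0.6773717799,\qquad \kappa=\frac{51}{2\sqrt{53}}\approx3.5027.$$

The case of trees was open for a long time. Hosseini, Mohar and Ahmadi \cite{HMA} proved that $\gamma(n,n-1)=c_0n+O(1)$, and that an ABC-minimal tree is, up to $O(1)$ vertices, a root with $C_{52}$-branches attached. Dimitrov and Du \cite{DD,DD2} removed the exceptional branches for large $n$ and reduced the problem, for every given order, to a feasible computation. Both proofs use a long sequence of local changes, many of them verified by computer, and they apply to trees that attain the minimum exactly. Trees with a given number of leaves were treated by Mohar \cite{Mohar}. Many bounds are known for graphs with cycles \cite{survey,Das}, but we are not aware of an earlier description of the minimizers for general $m$, or of a stability theorem, even for trees.

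We show that the $C_{52}$-branch governs the problem for every $m$. Let $\mu=m-n+1$ be the cyclomatic number, let $k$ be the least positive integer with $\binom k2\ge\mu$, and put
\begin{equation}\label{eq:param}
j=\mu-\binom{k-1}2+1,\qquad N=\frac{n-k-1}{365},\qquad D=k+\frac Nk,\qquad \lambda=\frac{k}{(2D)^{3/2}}.
\end{equation}
Then $1\le j\le k\le n-1$, and joining a new vertex to $j$ vertices of $K_k$ gives a graph with cyclomatic number $\mu$. Define
\begin{equation}\label{eq:Phi}
\Phi(n,m)=c_0(n-k)+\frac{\kappa N}{D}+\binom k2f(D,D)+\min_{0\le b\le N}\bigl\{jf(j+b,D)+\lambda(k-j+b)\bigr\},
\end{equation}
where $b$ is real. We prove that
$$\gamma(n,m)=\Phi(n,m)+O(1)$$
uniformly in the whole range from trees to complete graphs. Moreover, a connected graph with index $\gamma(n,m)+t$ has at most $k+O(t+1)$ vertices outside its $C_{52}$-branches (Theorem \ref{thm:value}). In an ABC-minimal graph, all but $O(1)$ of the vertices outside these branches form a clique (Theorem \ref{thm:structure}). For a two-parameter family of pairs $(n,m)$ we find the minimizer exactly and show that it is unique (Theorem \ref{thm:exact}). These three theorems do not rely on the earlier results on trees, and the few numerical values they need can be checked with a calculator. We do not try to optimize the implied constants, which are large.

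The proof starts from an identity that assigns a nonnegative price to each edge with an end of small degree (Lemma \ref{lem:identity}). The price vanishes only for the four kinds of edges that occur in a $C_{52}$-branch attached at a vertex of large degree. This is related to the inductive weights of Clark and Moon \cite{CM} for the general Randi\'c index, and to the leaf contributions in \cite{Mohar}. The vertices of large degree are treated in Section \ref{sect:4}. There we test their adjacency matrix against the vector of square roots of the degrees, a device familiar from the Randi\'c index \cite{FMS,EW}. The appearance of a clique has a precedent in the work of Bollob\'as and Erd\H os \cite{BE} on general Randi\'c indices of graphs with a given number of edges. The main results are collected in the last section.

\section{Basic tools}
\label{sect:2}

We quote two known results. The first is needed only for Theorem \ref{thm:exact}, and the second only for Corollary \ref{cor:trees}.

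\begin{theorem}[\cite{Stanley}]\label{thm:Stanley}
The largest adjacency eigenvalue of a graph with $e$ edges is at most $(\sqrt{8e+1}-1)/2$.
\end{theorem}

\begin{theorem}[\cite{DD}]\label{thm:DD}
Every sufficiently large ABC-minimal tree consists, for some $z$, of a root and of $C_z$- and $C_{z+1}$-branches attached at the root.
\end{theorem}

All implied constants are absolute unless stated otherwise. Finitely many graphs do not affect our results, so we assume in all proofs that $n$ is large. Put
$$\Delta_0=10^6,\qquad \beta(x,y)=f(x,y)-y^{-1/2},\qquad \beta(x)=\beta(x,53).$$
For $x,y\ge2$ we have $f(x,y)\ge y^{-1/2}$. The derivative of $\beta(x,y)$ with respect to $1/y$ is $(1-2/x)/(2f(x,y))-\sqrt y/2<0$, so $\beta(x,y)$ is strictly increasing in $y$ in this range. Since $\beta(x)=(\sqrt{1+51/x}-1)/\sqrt{53}$, for $x\ge\Delta_0$ we have
\begin{equation}\label{eq:beta}
\kappa-45/x\le x\beta(x)\le\kappa,\qquad (x\beta(x))'=O(x^{-2}),\qquad (x\beta(x))''=O(x^{-3}).
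\end{equation}
A $C_{52}$-branch attached at a vertex of degree $x$ contributes $365c_0+\beta(x)$ to the index, its attaching edge included.

For $x,y\ge\Delta_0$ let
$$F(x,y)=f(x,y)-\beta(x)-\beta(y).$$
Subscripts on $f$ and $F$ denote partial derivatives.

\begin{lemma}\label{lem:F}
Let $x,y\ge\Delta_0$ and $z\ge2\Delta_0$.
\begin{itemize}
\item[\rm(a)] $F(x,y)>0$ and $0<-F_1(x,y)\le\frac12x^{-3/2}$. If $y\ge x/2$, then $-F_1(x,y)\ge\frac14x^{-3/2}$.
\item[\rm(b)] $|F_1(x,y)|/x\le F_{11}(x,y)\le x^{-5/2}$. In particular, $x|F_1(x,y)|$ is nonincreasing in $x$.
\item[\rm(c)] $xF(x,y)$ is concave in $x$.
\item[\rm(d)] $F(x,y)\ge F(z,z)+2F_1(z,z)(\sqrt{xy}-z)$.
\item[\rm(e)] On $[z/2,2z]^2$, the partial derivatives of $f$ and $F$ of order $i\le3$ are $O(z^{-i-1/2})$. Also $-F_1(z,z)=(2z)^{-3/2}+O(z^{-2})$. If $z\to\infty$ and $x,y\sim z$, then $-F_1(x,y)\sim(2z)^{-3/2}$ and $F_{11}(x,y)\sim\frac7{4z}(2z)^{-3/2}$.
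\end{itemize}
\end{lemma}

\begin{proof}
For $x\ge1$ and $y\ge2$, write $f^2=1/y+\alpha/x$ with $\alpha=1-2/y$. Then
\begin{equation}\label{eq:der}
f_1=-\frac{\alpha}{2x^2f},\qquad f_{11}=\frac{2|f_1|}x\Bigl(1-\frac{\alpha}{4xf^2}\Bigr),\qquad (xf)_{11}=-\frac{\alpha^2}{4x^3f^3}.
\end{equation}
As $xf^2\ge\alpha$, we get $|f_1|\le\frac12x^{-3/2}$ and $\frac32|f_1|\le xf_{11}\le2|f_1|$. With $y=53$ these formulas describe the derivatives of $\beta$. For $x,y\ge\Delta_0$ they give $|\beta'(x)|\le\sqrt{106/\Delta_0}\,|f_1(x,y)|<0.02\,|f_1(x,y)|$. Together with $\beta(x)\le\kappa/x\le\frac13f(x,y)$, this proves (a) and (b). Part (c) holds because $\alpha^2/f^3$ increases with $y$. Part (e) follows by differentiation, noting that $xf^2\to2$ when $x,y\sim z\to\infty$.

For (d), put $\bar x=\sqrt{xy}$ and $\delta=1/x+1/y-2/\bar x\ge0$. Then $f(x,y)^2-f(\bar x,\bar x)^2=\delta$. Both values of $f$ are at most $\sqrt{2/\Delta_0}$, so $f(x,y)-f(\bar x,\bar x)\ge\kappa\delta$. As a function of $1/x$, $\beta$ is concave with slope at most $\kappa$, so $\beta(x)+\beta(y)\le2\beta(\bar x)+\kappa\delta$. Hence $F(x,y)\ge F(\bar x,\bar x)$. Finally, $F(x,x)$ lies above its tangent at $z$, since for $x\ge\Delta_0$ its second derivative is
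$$\frac{\sqrt2\,(3x^2-12x+8)}{4x^3(x-1)^{3/2}}-2\beta''(x)\ge x^{-5/2}-4\kappa x^{-3}>0.\qedhere$$
\end{proof}

From now on $k,j,N,D,\lambda$ are given by (\ref{eq:param}), $\Phi=\Phi(n,m)$, and $L=k/\sqrt D$. We will often use that
$$k\le D,\qquad L\le\sqrt k,\qquad kD=k^2+N,\qquad m=O(kD).$$
In particular, $D\to\infty$ as $n\to\infty$, uniformly in $m$. Let $Q$ be the minimum in (\ref{eq:Phi}). Taking $b=D-k$ gives
$$0\le Q\le j\sqrt{2/(j+D-k)}+\lambda D\le k\sqrt{2/D}+\lambda D=O(L).$$
Hence the minimum is attained at some $b=O(D)$. By (\ref{eq:beta}), $k(k-1)\beta(D)=\kappa k^2/D+O(1)$, and therefore
\begin{equation}\label{eq:Psi}
\Phi=c_0n+(\kappa-c_0)k+\Psi+O(1),\qquad\text{where}\quad \Psi=\tbinom k2F(D,D)+Q.
\end{equation}

\begin{lemma}\label{lem:upper}
$\gamma(n,m)\le\Phi(n,m)+O(1)$.
\end{lemma}

\begin{proof}
Let $b=O(D)$ attain the minimum in (\ref{eq:Phi}). Join a new vertex $w$ to $j$ vertices of $K_k$. Attach $\lfloor b\rfloor$ $C_{52}$-branches at $w$, and distribute $\lfloor N\rfloor-\lfloor b\rfloor$ further ones as evenly as possible over $K_k$. Fewer than $365$ vertices remain, and we attach them as leaves at one vertex of $K_k$. The resulting graph has $n$ vertices and $m$ edges. If $k$ is bounded, then its index and $\Phi$ are both $c_0n+O(1)$. So let $k$ be large.

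The vertices $u$ of $K_k$ have degrees $D+\delta_u$, where $\delta_u=O(D/k)$ and $\sum\delta_u=-(k-j+b)+O(1)$. We have $(k-1)f_1(D,D)=-\lambda(1+O(1/k))$, so by Taylor's theorem the edges of $K_k$ contribute
$$\tbinom k2f(D,D)+(k-1)f_1(D,D)\sum\delta_u+O(D^{-1/2})=\tbinom k2f(D,D)+\lambda(k-j+b)+O(1).$$
Since $|f_1(x,y)|\le\frac12x^{-3/2}$, the edges from $w$ to $K_k$ contribute $jf(j+b,D)+O(1)$. The branches at $w$ contribute $365c_0b+O(1)$. The other branches contribute
$$(N-b)\bigl(365c_0+(1+O(1/k))\kappa/D\bigr)+O(1)=365c_0(N-b)+\kappa N/D+O(1).$$
The total is $\Phi+O(1)$.
\end{proof}

\section{Every defective edge has a price}
\label{sect:3}

Define a function $\sigma$ on the positive integers by
\begin{gather*}
\sigma(1)=1-c_0,\qquad \sigma(2)=\sqrt2-2c_0\approx0.05947,\qquad \sigma(3)=0.018,\\
\sigma(4)=\sigma(5)=3\sqrt2+\tfrac12-7c_0\approx0.0010382278,\qquad \sigma(53)=0,
\end{gather*}
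and $\sigma(y)=10^{-5}$ for all other $y$. Put
$$g(x,y)=(x-1)\bigl(\beta(x,y)+\sigma(y)\bigr)+x^{-1/2}-c_0.$$

\begin{lemma}\label{lem:local}
For all integers $x\ge2$ and $y\ge1$ we have $g(x,y)\ge\sigma(x)$. Equality holds precisely when $(x,y)$ is $(2,1)$, $(4,2)$ or $(53,4)$.
\end{lemma}

\begin{proof}
The three equalities follow from the definitions of $\sigma$ and $c_0$. We go through the values of $y$.

The function $g(x,2)=(x-1)\sigma(2)+x^{-1/2}-c_0$ is convex. Its values at $2,3,5$ exceed $0.089$, $0.0189$, $0.0077$, respectively, and $g(4,2)=\sigma(4)$. This settles $y=2$. It also settles $y=1$, since for $x\ge3$ we have $f(x,1)-c_0>0.13>\sigma(2)$, and so $g(x,1)>g(x,2)$.

For $y\ge3$, the inequality $\sqrt{x^2+(y-2)x}\le x+(y-2)/2$ gives
\begin{equation}\label{eq:betalow}
\beta(x,y)=\frac{y-2}{\sqrt y\,\bigl(x+\sqrt{x^2+(y-2)x}\bigr)}\ge\frac{2(y-2)}{\sqrt y\,(4x+y-2)}.
\end{equation}
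Let $y=3$. Both $g(2,3)$ and $g(3,3)$ exceed $0.11$. For $x\ge4$, (\ref{eq:betalow}) gives $(x-1)\beta(x,3)\ge0.288-0.361/x\ge0.288-0.2x^{-1/2}$. By the AM--GM inequality,
$$g(x,3)\ge0.8x^{-1/2}+0.018x-0.408\ge3(0.16\cdot0.018)^{1/3}-0.408>0.01>\sigma(x).$$

Let $y=4$. Writing $v=\sqrt{1+2/x}>1$, we find for $x\ge4$ that
$$\frac{\partial^2}{\partial x^2}g(x,4)=\frac3{4x^{5/2}}-\frac1{x^3v}-\frac{x-1}{2x^4v^3}>\frac3{4x^{5/2}}-\frac3{2x^3}\ge0.$$
From $f(52,4)\approx0.5095246654$ and $f(54,4)\approx0.5091750772$ we obtain
\begin{equation}\label{eq:theta}
1.081<10^5g(52,4)<1.083,\qquad 1.614<10^5g(54,4)<1.616.
\end{equation}
As $g(53,4)=0$, convexity gives $g(x,4)>10^{-5}$ for all other integers $x\ge4$. Also $g(x,4)>0.14$ for $x=2,3,4,5$. This settles $y=4$, and also $y=5$ because $g(x,5)>g(x,4)$.

Finally, let $y\ge6$. Using $\beta(x,y)\ge\beta(x,6)$, (\ref{eq:betalow}) and $x+1\ge2\sqrt x$, we get
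$$g(x,y)\ge\tfrac2{\sqrt6}\bigl(1-\tfrac2{x+1}\bigr)+x^{-1/2}-c_0\ge\tfrac2{\sqrt6}-c_0>0.13>\sigma(x).\qedhere$$
\end{proof}

A \emph{hub} is a vertex of degree at least $\Delta_0$. Let $G$ be a connected graph with $n$ vertices, $m$ edges and at least one hub. Let $U$ be the set of hubs, let $H=G[U]$, and put
$$p=|U|,\qquad e=|E(H)|,\qquad S=\sum_{u\in U}d_u,\qquad W=\sum_{uv\in E(H)}F(d_u,d_v).$$
The degrees $d_u$ are always taken in $G$.

Fix a spanning forest of $G$ in which each component contains exactly one hub, and root the components at the hubs. Every non-hub then has a father. An edge of the forest is \emph{regular} if the degrees of the father and the son are $(2,1)$, $(4,2)$ or $(53,4)$, or if the father is a hub and the son has degree $53$. All other edges of $E(G)\setminus E(H)$ are \emph{defective}. Let $q$ be their number.

\begin{lemma}\label{lem:identity}
There is an absolute constant $\eta\in(0,1)$ such that
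$$\abc(G)=c_0n+W+\sum_{u\in U}\bigl(d_u\beta(d_u)-c_0\bigr)+\Pi,$$
where $\Pi\ge\eta q$, and $\Pi=0$ if $q=0$.
\end{lemma}

\begin{proof}
Put $\omega(1)=0$, $\omega(x)=(c_0-x^{-1/2}+\sigma(x))/(x-1)$ for $2\le x<\Delta_0$, and $\omega(x)=\beta(x)$ for $x\ge\Delta_0$. The \emph{price} of an edge of the forest, with father of degree $x$ and son of degree $y$, is
$$f(x,y)-\omega(x)-\bigl(y^{-1/2}-\sigma(y)\bigr).$$
The price of any other edge outside $H$, with ends of degrees $x$ and $y$, is $f(x,y)-\omega(x)-\omega(y)$. Let $\Pi$ be the sum of all prices. The total amount subtracted at a non-hub of degree $y$ is $(y-1)\omega(y)+y^{-1/2}-\sigma(y)=c_0$. The total amount subtracted at a hub $u$, in $\Pi$ and $W$ together, is $d_u\beta(d_u)$. This proves the identity.

If the father is not a hub, the price of an edge of the forest is $(g(x,y)-\sigma(x))/(x-1)$. There are finitely many such pairs $(x,y)$, and by Lemma \ref{lem:local} the price is zero for regular edges and positive otherwise.

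If the father is a hub, the price is $\beta(x,y)-\beta(x)+\sigma(y)$. It is zero for $y=53$ and at least $10^{-5}$ for $y>53$. For $y<53$ it is at least $10^{-5}-(1+\kappa)/\Delta_0>0$, since $\beta(x,y)\ge-1/x$.

An edge outside the forest has no end of degree $1$. For every $x\ge2$ we have $\omega(x)\le\frac13x^{-1/2}$. Indeed, for $x\le25$ Lemma \ref{lem:local} with $y=2$ gives $\omega(x)\le\sigma(2)<\frac1{15}$, for $25<x<\Delta_0$ we have $\omega(x)\le1/(x-1)$, and otherwise $\omega(x)\le\kappa/x$. So an edge outside both $H$ and the forest has price at least $\frac13f(x,y)\ge\frac13\Delta_0^{-1/2}$.
\end{proof}

We measure the irregularity of $G$ by
$$s=1+q+|p-k|.$$
Note that $s=O(m)=O(kD)$.

\begin{lemma}\label{lem:count}
At most $730q$ non-hubs lie outside the $C_{52}$-branches attached at hubs, and at most $3q$ edges join these vertices to hubs. Moreover,
$$e=\tbinom k2+j+O(s),\qquad S=2e+N+O(s)=kD-k+2j+O(s).$$
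\end{lemma}

\begin{proof}
Delete the hubs and the defective edges. Each remaining component is a subtree of the forest with edges of types $(53,4)$, $(4,2)$, $(2,1)$ only, so it has at most $365$ vertices. If no defective edge is incident with it, then it is a $C_{52}$-branch attached at a hub. There are at most $2q$ other components, and each is joined to $U$ by at most one regular edge. This proves the first statement, and it shows that $S-2e=(n-p)/365+O(q)=N+O(s)$.

The forest has $n-p$ edges, so $e=\mu-1+p-q'$ for some $q'$ with $0\le q'\le q$. It remains to note that $\mu+k=\binom k2+j$.
\end{proof}

\begin{lemma}\label{lem:reduce}
At most $4(p-\sqrt{2e})$ hubs have degree less than $p/2$, and
$$\abc(G)-\Phi\ge W-\Psi+\eta s-O(\sqrt s).$$
\end{lemma}

\begin{proof}
If $\ell$ hubs have degree less than $p/2$, then $2e\le p^2-\ell p/2$. Hence $\ell\le2(p^2-2e)/p\le4(p-\sqrt{2e})$. By the previous proof, $e\ge\mu-q\ge\binom{k-1}2-q$, and so $p\ge\sqrt{2e}\ge k-O(\sqrt s)$. It follows that $p-k\ge|p-k|-O(\sqrt s)$ and
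$$\sum_{u\in U}\frac1{d_u}\le2+\frac{\ell}{\Delta_0}\le\frac{4|p-k|}{\Delta_0}+O(\sqrt s).$$
Since $\kappa-c_0>2.8$, (\ref{eq:beta}) now gives
$$\sum_{u\in U}\bigl(d_u\beta(d_u)-c_0\bigr)\ge(\kappa-c_0)k+2|p-k|-O(\sqrt s).$$
Combine this with Lemma \ref{lem:identity} and (\ref{eq:Psi}).
\end{proof}

Graphs without hubs are far from minimal.

\begin{lemma}\label{lem:nohub}
If $n$ is large, a connected graph with $n$ vertices, $m$ edges and no hub has index at least $\Phi+\eta n/1000$.
\end{lemma}

\begin{proof}
We have $m\le\Delta_0n$, so $k=O(\sqrt n)$ and $\Phi\le c_0n+O(k^{3/2})=c_0n+O(n^{3/4})$. Attach $\Delta_0$ new leaves at one vertex. This changes the index by $O(1)$ and creates a single hub, whose degree is bounded. By Lemma \ref{lem:count}, the new graph has at least $n/730-O(1)$ defective edges. By Lemma \ref{lem:identity}, its index is at least $c_0n+\eta n/730-O(1)$.
\end{proof}

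\section{Vertices of large degree}
\label{sect:4}

We keep the notation of the previous section. In view of Lemma \ref{lem:reduce}, we need a lower bound on $W$. We first prove a rough bound, which yields enough structure to prove a sharp one. Afterwards we show that almost all hubs of an ABC-minimal graph are pairwise adjacent.

\subsection{A nearly complete subgraph}

Let $A$ be the adjacency matrix of $H$, and let $y\in\mathbb R^U$ have entries $y_u=\sqrt{d_u/D}$. Put
$$Z=\|A-yy^{\top}\|^2,\qquad a=-F_1(D,D),\qquad F_0=F(D,D).$$
Here and below, $\|\cdot\|^2$ is the sum of the squares of the entries of a matrix or a vector. By Lemma \ref{lem:F}, $a$ has order $D^{-3/2}$ and $F_0=O(D^{-1/2})$.

\begin{lemma}\label{lem:rough}
$W\ge\Psi+\frac12aDZ-O\bigl((k+s)/\sqrt D\bigr)$.
\end{lemma}

\begin{proof}
We have $\sum_{uv\in E(H)}\sqrt{d_ud_v}=\frac D2y^{\top}Ay$ and $Z=2e-2y^{\top}Ay+(S/D)^2$. Summing Lemma \ref{lem:F}(d) with $z=D$ over the edges of $H$ gives
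$$W\ge eF_0+\tfrac12aD\bigl(2e-(S/D)^2+Z\bigr).$$
By Lemma \ref{lem:count}, $2e=k^2+O(k+s)$ and $S/D=k+O((k+s)/D)$. As $k\le D$ and $k+s=O(D^2)$, we get $(S/D)^2=k^2+O(k+s)$. The lemma follows because $Q=O(k/\sqrt D)$.
\end{proof}

In the next two lemmas we fix a constant $C$ and assume that
\begin{equation}\label{eq:assume}
s\le CL,\qquad Z\le Ck,\qquad\text{and $k$ is large in terms of $C$.}
\end{equation}
The implied constants in these two lemmas may depend on $C$. Note that $s=O(\sqrt k)$, and hence $s/\sqrt D=O(1)$. Write $d_u=(1+\xi_u)D$ for $u\in U$.

\begin{lemma}\label{lem:XY}
Under {\rm(\ref{eq:assume})} there is a partition $U=X\cup Y$ with the following properties.
\begin{itemize}
\item[\rm(a)] $|X|=k+O(1)$, $|Y|=O(s)$, and $\sum_{u\in Y}d_u=O(D)$.
\item[\rm(b)] $|\xi_u|\le\frac12$ for $u\in X$, and both $\sum_{u\in X}\xi_u^2$ and $\sum_{u\in X}\xi_u$ are $O(1)$.
\item[\rm(c)] Only $O(k)$ edges of $H$ have an end in $Y$, and only $O(k)$ pairs in $X$ are nonadjacent. Each vertex of $X$ has at most $k/2$ non-neighbors in $X$.
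\end{itemize}
\end{lemma}

\begin{proof}
We have $\|y\|^2=S/D=k+O(1)$. If $A_u$ is the column of $A$ indexed by $u$, then $\sum_u\|A_u-y_uy\|^2=Z=O(\sum_uy_u^2)$. So some $u$ satisfies $\|A_u/y_u-y\|=O(1)$. Let $X$ be the neighborhood of this $u$ in $H$, let $\one_X$ be its indicator vector, and put $\theta=1/y_u$. Then $\|\theta\one_X-y\|=O(1)$. It follows that $\theta\sqrt{|X|}=\sqrt k+O(1)$ and $\|\theta^2\one_X\one_X^{\top}-yy^{\top}\|=O(\sqrt k)$. Therefore $\|A-\theta^2\one_X\one_X^{\top}\|^2=O(k)$.

In particular, $A$ has only $O(k)$ nonzero entries outside $X\times X$, so $|X|^2\ge2e-O(k)=k^2-O(k)$. Also $|X|\le p\le k+O(\sqrt k)$. Hence $\theta=1+O(k^{-1/2})$, and the same estimates give
\begin{equation}\label{eq:close}
\|\one_X-y\|=O(1),\qquad \|A-\one_X\one_X^{\top}\|^2=O(k).
\end{equation}
By (\ref{eq:close}), only $O(1)$ vertices of $X$ have $|\xi_u|>\frac12$ or more than $k/2$ non-neighbors in $X$. We remove them from $X$. This preserves (\ref{eq:close}), and we put $Y=U\setminus X$.

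The second estimate in (\ref{eq:close}) gives (c) and $|X|^2=2e+O(k)$. Thus $|X|=k+O(1)$ and $|Y|=O(s)$. The first estimate gives $\sum_Yy_u^2=O(1)$ and $\sum_X\xi_u^2=O(1)$. Finally, $\sum_X\xi_u=\|y\|^2-|X|-\sum_Yy_u^2=O(1)$.
\end{proof}

\subsection{The contribution of the edges between hubs}

\begin{lemma}\label{lem:sharp}
Under {\rm(\ref{eq:assume})} we have $W\ge\Psi-O(\sqrt s)$.
\end{lemma}

\begin{proof}
We will bound $W$ by a sum of values of one concave function, with one term for each hub.

\emph{Step 1: the concave function.}
Let $\varphi(x)=F(x,D)-F_0$ for $x\ge\Delta_0$, and extend $\varphi$ to $[0,\Delta_0]$ by its tangent at $\Delta_0$. By Lemma \ref{lem:F}, on $[0,\infty)$ the function $\varphi$ is convex and decreasing, $\varphi\ge-F_0$, and $x\varphi(x)$ is concave. Let $N'=N+C's$, where the constant $C'$ is chosen in Step 4. For $0\le t\le k$ define
$$\psi(t,x)=t\varphi(x)+kax,\qquad P(t)=\min_{0\le b\le N'}\psi(t,t+b).$$
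For fixed $b\ge0$, the function $\psi(t,t+b)=(t+b)\varphi(t+b)-b\varphi(t+b)+ka(t+b)$ is concave in $t$. Hence $P$ is concave, and clearly $P(0)=0$.

The convex function $\psi(k,x)$ has its minimum at $x=D$, and $0\le D-k\le N$. So $P(k)=kaD$. The concave function $\psi(t,t+D-k)$ has derivative zero at $t=k$, so $P(t)\le kaD$ for all $t$. Thus $P$ is nondecreasing on $[0,k]$.

\emph{Step 2: edges inside $X$.}
Take $X,Y$ from Lemma \ref{lem:XY}, and note that $\sum_X|\xi_u|=O(\sqrt k)$. For $u,v\in X$, integrating $F_{12}$ over a rectangle and using Lemma \ref{lem:F}(e) gives
$$F(d_u,d_v)=F_0+\varphi(d_u)+\varphi(d_v)+D^2F_{12}(D,D)\,\xi_u\xi_v+O\bigl(D^{-1/2}|\xi_u\xi_v|(|\xi_u|+|\xi_v|)\bigr).$$
We sum this over the $e_X$ edges inside $X$. The error terms add up to $O(\sqrt{k/D})=O(1)$. The sum of $\xi_u\xi_v$ over all pairs in $X$ is $O(1)$ by Lemma \ref{lem:XY}(b). Its sum over the $O(k)$ nonadjacent pairs is $O(\sqrt k)$ by the Cauchy--Schwarz inequality. As $D^2F_{12}(D,D)=O(D^{-1/2})$, the terms with $\xi_u\xi_v$ also add up to $O(1)$.

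Let $h_u$ be the number of non-neighbors of $u$ in $X\setminus\{u\}$. Then $u$ has $k-h_u+O(1)$ neighbors in $X$. Since $\varphi(d_u)=O(|\xi_u|/\sqrt D)$, the edges inside $X$ contribute
\begin{equation}\label{eq:inside}
e_XF_0+\sum_{u\in X}(k-h_u)\varphi(d_u)+O(1)
\end{equation}
to $W$.

Charge each nonadjacent pair in $X$ to the member with the larger value of $h$, breaking ties arbitrarily (compare \cite{CN}). Let $h_u^-$ be the number of pairs charged to $u$, and put $h_u^+=h_u-h_u^-$. There are $h_u^+$ vertices $v$ with $h_v\ge h_u\ge h_u^+$, and $\sum_Xh_v=O(k)$. Hence $h_u^+=O(\sqrt k)$. For $u\in X$ we put $t_u=k-h_u^-\in[0,k]$.

\emph{Step 3: edges with an end in $Y$.}
Assign each such edge of $H$ to an end $v\in Y$, and let $u$ be its other end. We replace $F(d_v,d_u)$ by $F(d_v,D)$ and use Lemma \ref{lem:F}(a) to bound the increase.

If $u\in X$, the increase is $O(|\xi_u|/\sqrt D)$. There are $O(k)$ such edges, and each $u$ lies in at most $|Y|$ of them. By Cauchy--Schwarz the total is $O(\sqrt{k|Y|/D})=O(\sqrt s)$. If $u\in Y$ and $d_u\le D$, there is no increase. Only $O(1)$ vertices $u\in Y$ have $d_u>D$. They lie in $O(s)$ edges inside $Y$, and for each of these the increase is at most $D^{-1/2}$.

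For $v\in Y$, let $t_v$ be the minimum of $k$ and the number of edges assigned to $v$. This number exceeds $k$ for only $O(1)$ vertices, and then by at most $|p-k|$. Since $\varphi\ge-F_0$ and $sF_0=O(1)$, we obtain from (\ref{eq:inside}) that
\begin{equation}\label{eq:separate}
W\ge eF_0-kaS+\sum_{u\in X}\psi(k-h_u,d_u)+\sum_{v\in Y}\psi(t_v,d_v)-O(\sqrt s).
\end{equation}
Using $|X|=k+O(1)$ and Lemma \ref{lem:count}, we also get
\begin{equation}\label{eq:sumt}
\sum_{u\in U}t_u=k|X|-\tbinom{|X|}2+e+O(s)=k^2+j+O(s).
\end{equation}

\emph{Step 4: comparison with $P$.}
We claim that $\psi(t_u,d_u)\ge P(t_u)$ for every $u\in U$. The vertex $u$ has at most $t_u+O(s)$ neighbors in $U$, and at most $S-2e=N+O(s)$ other neighbors. We choose $C'$ so that $d_u\le t_u+N'$ for all $u$. The claim is then clear if $d_u\ge t_u$. If $d_u<t_u$, Lemma \ref{lem:F}(b) gives
$$t_u|\varphi'(x)|\ge x|\varphi'(x)|\ge Da\ge ka\qquad\text{for }d_u\le x\le t_u.$$
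Hence $\psi(t_u,d_u)\ge\psi(t_u,t_u)\ge P(t_u)$, and the claim holds.

Now let $u\in X$. By Lemma \ref{lem:F}(a) and (b), there are constants $c_1,c_2>0$ with
$$\psi(k,d_u)\ge kaD+c_1k\xi_u^2/\sqrt D,\qquad |\varphi(d_u)|\le c_2|\xi_u|/\sqrt D.$$
If $c_1k|\xi_u|\ge c_2h_u$, then $\psi(k-h_u,d_u)\ge kaD\ge P(t_u)$. Otherwise $\xi_u=O(h_u/k)$, and
$$\psi(k-h_u,d_u)=\psi(t_u,d_u)-h_u^+\varphi(d_u)\ge P(t_u)-O\bigl(h_u/\sqrt{kD}\bigr).$$
These errors add up to $O(1)$. So (\ref{eq:separate}) gives
\begin{equation}\label{eq:WP}
W\ge eF_0-kaS+\sum_{u\in U}P(t_u)-O(\sqrt s).
\end{equation}

\emph{Step 5: concavity.}
By (\ref{eq:sumt}), we can adjoin to the numbers $t_u$ one number $t_0\in[0,k]$ with $t_0=O(s)$, so that the total is at least $k^2+j$. We have $P(t_0)\le\psi(t_0,t_0)=O(\sqrt s)$. Lower the numbers until the total is exactly $k^2+j$. Then, as long as two of them lie strictly between $0$ and $k$, move these two apart, keeping their sum, until one reaches $0$ or $k$. By Step 1, neither operation increases the sum of the values of $P$. Therefore
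\begin{equation}\label{eq:conc}
\sum_{u\in U}P(t_u)\ge k^2aD+P(j)-O(\sqrt s).
\end{equation}

Let $P(j)=\psi(j,x)$ with $j\le x\le j+N'$. From $P(j)\le kaD$ and $\varphi\ge-F_0$ we get $x=O(D)$. As $ka=\lambda+O(k/D^2)$, it follows that $kax=\lambda x+O(1)$. Next, $j(\varphi(x)+F_0)=jf(x,D)+O(1)$. For $x\ge\Delta_0$ this holds because $j\beta(x)$ and $j\beta(D)$ are at most $\kappa$, and for $x<\Delta_0$ both sides are bounded. If $x>j+N$, then lowering $x$ to $j+N$ increases $jf(x,D)$ by at most $\frac12\int_{j+N}^{j+N'}z^{-1/2}\,dz=O(\sqrt s)$. Altogether,
$$P(j)\ge Q-\lambda(k-2j)-jF_0-O(\sqrt s).$$
By Lemma \ref{lem:count}, $eF_0=\bigl(\binom k2+j\bigr)F_0+O(1)$ and $kaS=k^2aD-\lambda(k-2j)+O(1)$. Substituting these estimates and (\ref{eq:conc}) into (\ref{eq:WP}) gives $W\ge\binom k2F_0+Q-O(\sqrt s)$.
\end{proof}

\begin{corollary}\label{cor:lower}
If $G$ has a hub, then $\abc(G)\ge\Phi+\frac12\eta s-O(1)$. Every large ABC-minimal graph has a hub and satisfies $s=O(1)$.
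\end{corollary}

\begin{proof}
We may assume that $\abc(G)<\Phi+\frac12\eta s$. Lemmas \ref{lem:reduce} and \ref{lem:rough} then give
$$\tfrac12\eta s+\tfrac12aDZ\le O\bigl(\sqrt s+L+s/\sqrt D\bigr).$$
Since $D$ is large, $s+aDZ=O(1+L)$. Hence there is an absolute constant $C$ such that $s\le CL$ and $Z\le Ck$ whenever $L\ge1$. If $L$ is large, then so is $k\ge L^2$, and the first assertion follows from Lemmas \ref{lem:reduce} and \ref{lem:sharp}. If $L$ is bounded, then $s=O(1)$, and it follows from Lemmas \ref{lem:reduce} and \ref{lem:rough}. The second assertion follows from the first one and Lemmas \ref{lem:upper} and \ref{lem:nohub}.
\end{proof}

\subsection{Few hubs cover all missing edges}

In this subsection $G$ is ABC-minimal and $k$ is large. By Corollary \ref{cor:lower} and Lemma \ref{lem:count}, $q=O(1)$, $p=k+O(1)$, and the complement $\overline H$ of $H$ has $O(k)$ edges. From now on $h_u$ denotes the degree of $u$ in $\overline H$. Let $M$ be the maximum degree of $G$, so that $M\ge2e/p\ge k-O(1)$.

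We will change $G$ by moving edges inside $U$ and by moving $C_{52}$-branches from one hub to another. Under such changes, the index equals a constant plus
\begin{equation}\label{eq:energy}
\sum_{uv\in E(H)}F(d_u,d_v)+\sum_{u\in U}\Omega_u(d_u),\qquad\text{where}\quad\Omega_u(x)=x\beta(x)+\sum_w\bigl(f(x,d_w)-\beta(x)\bigr).
\end{equation}
Here $w$ runs over the $O(1)$ neighbors of $u$ that are neither hubs nor roots of $C_{52}$-branches. By (\ref{eq:beta}) and (\ref{eq:der}), $\Omega_u'(x)=O(x^{-2})$ and $\Omega_u''(x)=O(x^{-3})$.

\begin{lemma}\label{lem:balance}
Every hub $u$ satisfies $M-d_u=O\bigl((h_u+1)M/k\bigr)$.
\end{lemma}

\begin{proof}
Let $d_v=M$. If no $C_{52}$-branch is attached at $v$, then $M\le p+O(1)\le d_u+h_u+O(1)$, and we are done. So suppose that there is one.

Among the $\lfloor p/2\rfloor$ hubs of smallest degree, some hub $w$ has $h_w=O(1)$. Hence it suffices to prove the lemma when $u$ is one of these hubs. We may also assume that $h_u\le k/4$ and that $x=d_u\le M-2$, as the bound is trivial otherwise. Move one branch from $v$ to $u$.

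For each neighbor $w\ne v$ of $u$ in $H$, the term of $uw$ in (\ref{eq:energy}) drops by $\delta_w=F(x,d_w)-F(x+1,d_w)>0$. At least $k/5$ of these neighbors have $d_w\ge x$, so $\sum_w\delta_w\ge\frac k{20}(x+1)^{-3/2}$ by Lemma \ref{lem:F}(a). If $w$ is also adjacent to $v$, the term of $vw$ grows by at most $\delta_w(x+1)/M$, by Lemma \ref{lem:F}(b). There are at most $h_u+1$ further edges of $H$ at $v$. Each of their terms, and each of $\Omega_u$ and $\Omega_v$, changes by $O(x^{-3/2})$. Since $G$ is ABC-minimal,
$$\Bigl(1-\frac{x+1}M\Bigr)\frac k{20}(x+1)^{-3/2}=O\bigl((h_u+1)x^{-3/2}\bigr),$$
and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:cover}
The graph $\overline H$ has a vertex cover of size $O(1)$.
\end{lemma}

\begin{proof}
Suppose that there is a sequence of ABC-minimal graphs for which the vertex cover number $\tau$ of $\overline H$ tends to infinity. Then $k\to\infty$. Asymptotic notation in this proof refers to this sequence or to a subsequence.

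Let $\Gamma$ be obtained from $\overline H$ by deleting $\ell=\lfloor\sqrt\tau\rfloor=o(k)$ vertices of largest degree. Every vertex $u$ of $\Gamma$ has $h_u=O(k/\ell)=o(k)$, and hence $d_u\sim M$ by Lemma \ref{lem:balance}. Let $v$ and $v'$ have the largest and the second largest degree in $\Gamma$. Let $\Delta'$ be the degree of $v'$ in $\Gamma$, and let $e'$ be the number of edges of $\Gamma-v$. Then $e'\ge\tau-\ell-1$, so $\ell=o(e')$. We also fix a set of at least $k/2$ hubs with $h_u=O(1)$ and call them \emph{typical}.

We next choose an integer $T\to\infty$ with $T=o(k)$, sets $E^+\subseteq E(\overline H)$ and $E^-\subseteq E(H)$ of size $T$, and one or two \emph{centers}. After passing to a subsequence, one of the following cases holds.

\emph{Case A: $\Delta'=o(e')$.} Put $T=\lfloor\sqrt{e'(\Delta'+\ell)}\rfloor=o(e')$, and let $E^+$ consist of any $T$ edges of $\Gamma-v$. Their ends have $h_u\le\Delta'+\ell=o(T)$. The center is a typical hub not incident with $E^+$, and $E^-$ consists of $T$ edges from the center to other typical hubs.

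\emph{Case B: $e'=O(\Delta')$.} Put $T=\lfloor\Delta'/2\rfloor$. The centers are $v$ and $v'$. At most $2\sqrt{e'}=o(T)$ vertices have degree more than $\sqrt{e'}$ in $\Gamma-v$. So each center has $T$ neighbors $u\notin\{v,v'\}$ in $\Gamma$ with $h_u\le\sqrt{e'}+\ell+1=o(T)$. Let $E^+$ join one center to $T$ such neighbors. Let $E^-$ join the other center to $T$ typical hubs outside $\{v,v'\}$. We will decide later which center plays which role.

In both cases, the ends of the edges in $E^+\cup E^-$ other than the centers will be called \emph{light}. Add $E^+$ to $H$ and delete $E^-$, and let $\zeta_u$ be the change in the degree of $u$ in $H$. Then $\sum\zeta_u=0$ and $\sum|\zeta_u|\le4T$. Centers have $\zeta_u=\pm T$, while light vertices have $h_u=o(T)$ and $|\zeta_u|\le h_u+1=o(T)$. All centers and light vertices have $d_u\sim M$. The graph stays connected, because the ends of each deleted edge still have a common neighbor.

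Put $\rho=\max\{1,\lfloor M/k\rfloor\}$, so that $M/(2k)\le\rho\le(1+o(1))M/k$. Redistribute the $C_{52}$-branches so that their number at $u$ changes by $(\rho-1)\zeta_u$. This is possible: if $\rho\ge2$, then $M\ge2k$, so each center and each light vertex has at least $(\frac12-o(1))M$ branches, whereas $\rho T=o(M)$. The resulting graph $G'$ has degrees $d'_u=d_u+\rho\zeta_u$. We compute the change in (\ref{eq:energy}) in two stages, writing $a_M=(2M)^{-3/2}$.

First we keep $E(H)$ and replace $d$ by $d'$. The partial derivative of (\ref{eq:energy}) with respect to $d_u$ is
$$\pi_u=\sum_{w:\,uw\in E(H)}F_1(d_u,d_w)+\Omega_u'(d_u).$$
Let $\pi=\sum_{w\in U}F_1(M,d_w)$. By Lemmas \ref{lem:F} and \ref{lem:balance}, $\pi_u-\pi=O(a_M(h_u+1))$ for all centers and light vertices. Consider the Hessian with respect to their degrees, on the segment from $d$ to $d'$. By Lemma \ref{lem:F}(b) and (e), its diagonal entries are $(\frac74+o(1))a_Mk/M\le(\frac74+o(1))a_M/\rho$, and its other entries are $O(a_M/M)=o(a_M/\rho)$. By Taylor's theorem and $\sum\zeta_u=0$, the change in this stage is at most
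\begin{equation}\label{eq:stage1}
\sum_{u\text{ center}}\Bigl(\rho(\pi_u-\pi)\zeta_u+\tfrac78a_M\rho T^2\Bigr)+o(a_M\rho T^2).
\end{equation}

Next we add the terms of $E^+$ and remove those of $E^-$. Light vertices have $d'_w=M+o(\rho T)$ by Lemma \ref{lem:balance}. So an edge between two light vertices has the term $F(M,M)+o(a_M\rho T)$. An edge from a center $u$ to a light vertex has the term $F(d_u,M)-a_M\rho\zeta_u+o(a_M\rho T)$. As $|E^+|=|E^-|$, the change in this stage is
\begin{equation}\label{eq:stage2}
\sum_{u\text{ center}}\Bigl(\bigl(F(d_u,M)-F(M,M)\bigr)\zeta_u-a_M\rho T^2\Bigr)+o(a_M\rho T^2).
\end{equation}

Put $\Lambda_u=F(d_u,M)-F(M,M)+\rho(\pi_u-\pi)$, a quantity that depends only on $G$ and $u$. Adding (\ref{eq:stage1}) and (\ref{eq:stage2}) gives
$$\abc(G')-\abc(G)\le\sum_{u\text{ center}}\Lambda_u\zeta_u-\bigl(\tfrac18-o(1)\bigr)a_M\rho T^2.$$
In Case A the center is typical, so $\Lambda_u=O(a_M\rho)$ and the sum is $o(a_M\rho T^2)$. In Case B the sum is $\pm T(\Lambda_v-\Lambda_{v'})$, and we choose the roles of $v$ and $v'$ so that it is not positive. In both cases $\abc(G')<\abc(G)$ eventually, a contradiction.
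\end{proof}

\section{The global structure}
\label{sect:5}

Let $\nu(G)$ be the number of vertices of $G$ that lie in no $C_{52}$-branch. Recall that $k$ is the least positive integer with $\binom k2\ge m-n+1$, and that $\Phi$ is defined by (\ref{eq:Phi}).

\begin{theorem}\label{thm:value}
There is an absolute constant $C$ such that the following holds whenever $n\ge2$ and $n-1\le m\le\binom n2$.
\begin{itemize}
\item[\rm(a)] $|\gamma(n,m)-\Phi(n,m)|\le C$.
\item[\rm(b)] If $G$ is a connected graph with $n$ vertices and $m$ edges, and $\abc(G)\le\gamma(n,m)+t$, then $\nu(G)\le k+C(t+1)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $G$ be connected with $n$ vertices and $m$ edges. If $G$ has a hub, then $\nu(G)\le p+730q\le k+730s$ by Lemma \ref{lem:count}. So Corollary \ref{cor:lower} gives
$$\abc(G)\ge\Phi(n,m)+\tfrac{\eta}{1460}\bigl(\nu(G)-k\bigr)-O(1).$$
By Lemma \ref{lem:nohub}, the same inequality holds if $G$ has no hub, and in both cases $\abc(G)\ge\Phi(n,m)-O(1)$. Both parts now follow from Lemma \ref{lem:upper}.
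\end{proof}

The linear dependence on $t$ in (b) cannot be improved. Replacing $t$ of the $C_{52}$-branches of an ABC-minimal graph by pendant paths on $365$ vertices raises the index by $O(t)$ and raises $\nu$ by $365t$.

\begin{theorem}\label{thm:structure}
Every ABC-minimal graph with $n$ vertices and $m$ edges contains a clique of order $k+O(1)$ such that all but $O(1)$ of the vertices outside the clique lie in $C_{52}$-branches. The implied constants depend on neither $n$ nor $m$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:value}(b), $\nu(G)\le k+O(1)$. If $k$ is bounded, a single vertex serves as the clique. If $k$ is large, delete from $U$ the vertex cover given by Lemma \ref{lem:cover}. The remaining $k+O(1)$ hubs form a clique, and none of them lies in a $C_{52}$-branch.
\end{proof}

Let $G_{k,b}$ be obtained from $K_{k+1}$ by attaching $b$ $C_{52}$-branches at each vertex. It has $n=(k+1)(365b+1)$ vertices and $m=n-1+\binom k2$ edges, so the two meanings of $k$ agree.

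\begin{theorem}\label{thm:exact}
There is a constant $k_0$ such that, for all integers $k\ge k_0$ and $b\ge0$, the graph $G_{k,b}$ is the unique ABC-minimal graph of its order and size.
\end{theorem}

\begin{proof}
Here $j=k$ and $N=(k+1)b$. Put $z=k+b$. For large $k$, Lemma \ref{lem:identity} gives
$$\abc(G_{k,b})=c_0n+\tbinom{k+1}2F(z,z)+(k+1)\bigl(z\beta(z)-c_0\bigr).$$
Let $G$ be ABC-minimal with the same order and size. Then $s=O(1)$, so $e=\binom{k+1}2+O(1)$ and $S=(k+1)z+O(1)$. In particular, $p\ge k+1$.

By Theorem \ref{thm:Stanley}, the largest eigenvalue of $A$ is at most $k+O(1/k)$. Therefore
$$\sum_{uv\in E(H)}\sqrt{d_ud_v}\le\tfrac12\bigl(k+O(1/k)\bigr)S=ez+O(z),$$
and Lemma \ref{lem:F}(d) gives $W\ge\binom{k+1}2F(z,z)-O(k^{-1/2})$.

By Lemma \ref{lem:balance}, $pM-S=\sum_U(M-d_u)=O(M)$. Hence $M=(1+O(1/k))z$ and $\sum_U|d_u-z|=O(z)$. If $d_u\ge p/2$, then (\ref{eq:beta}) gives $d_u\beta(d_u)=z\beta(z)+O(|d_u-z|/(kz))$, and these errors add up to $O(1/k)$. Every other hub has $d_u\beta(d_u)\ge z\beta(z)-45/\Delta_0$. By Lemma \ref{lem:reduce} there are at most $4(p-k)$ other hubs. There are none if $p=k+1$, because $\overline H$ then has $O(1)$ edges. So their number is always at most $8(p-k-1)$. As $z\beta(z)-c_0>2.8$, Lemma \ref{lem:identity} yields
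$$\abc(G)\ge\abc(G_{k,b})+\eta q+2(p-k-1)-O(k^{-1/2}).$$
For large $k$ this forces $q=0$ and $p=k+1$. Then $e=\binom{k+1}2$, and $G$ is $K_{k+1}$ with $C_{52}$-branches attached.

By Lemma \ref{lem:balance}, all hubs have degree $(1+O(1/k))M$. Suppose that $d_v\ge d_u+2$ for two hubs, and move a branch from $v$ to $u$. This decreases $f(d_u,d_v)$, since the sum of the two degrees is fixed and their product grows. The other terms of (\ref{eq:energy}) that change add up to $\chi(d_u)+\chi(d_v)$, where
$$\chi(x)=\sum_{w\in U\setminus\{u,v\}}F(x,d_w)+(x-1)\beta(x).$$
On $[d_u,d_v]$ we have $\chi''\ge\frac14(k-1)M^{-5/2}-O(M^{-3})>0$, so this sum decreases as well. This contradicts minimality. Thus the degrees of the hubs differ by at most one. Their mean is the integer $z$, so $G$ is isomorphic to $G_{k,b}$.
\end{proof}

Theorem \ref{thm:value} also shows how the minimum grows with the cyclomatic number.

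\begin{corollary}\label{cor:growth}
As $\mu=m-n+1\to\infty$, uniformly in $n$,
$$\gamma(n,m)=c_0n+(1+o(1))\left((\kappa-c_0)\sqrt{2\mu}+\frac{2^{3/4}\mu^{5/4}}{\sqrt{2\mu+n/365}}\right).$$
In particular, $\gamma(n,m)=(c_0+o(1))n$ as $n\to\infty$ if and only if $m=o(n^{4/3})$.
\end{corollary}

\begin{proof}
Use Theorem \ref{thm:value}(a) and (\ref{eq:Psi}), together with $k\sim\sqrt{2\mu}$, $kD\sim2\mu+n/365$, $F(D,D)\sim\sqrt{2/D}$ and $Q=O(k/\sqrt D)$. The excess over $c_0n$ is thus $O(n^{3/4})$ for $\mu\le n$, and it has order $\mu^{3/4}$ for $\mu\ge n$.
\end{proof}

We finish by returning to trees. Here the minimizer of any given order can be computed by the method of Dimitrov and Du \cite{DD}. Their structure theorem and (\ref{eq:theta}) give the outcome for large $n$ in closed form.

\begin{corollary}\label{cor:trees}
Let $n$ be large, and let $i$ be the integer with $-218\le i\le146$ and $i\equiv52(1-n)\pmod{365}$. The ABC-minimal tree of order $n$ is unique. Exactly $|i|$ of the branches at its root are not $C_{52}$-branches. These are $C_{53}$-branches if $i>0$ and $C_{51}$-branches if $i<0$. Moreover,
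$$\gamma(n,n-1)=c_0(n-1)+\kappa+\max\{i\,g(54,4),\,-i\,g(52,4)\}+O(1/n).$$
\end{corollary}

\begin{proof}
By Theorems \ref{thm:DD} and \ref{thm:value}(b), all branches at the root are $C_{52}$-branches, except for $i$ $C_{53}$-branches ($i\ge0$) or $-i$ $C_{51}$-branches ($i<0$), where $i=O(1)$. If the root has degree $d$, then $n-1=365d+7i$. So the only constraint on $i$ is $i\equiv52(1-n)\pmod{365}$.

A $C_z$-branch at the root contributes $c_0(7z+1)+g(z+1,4)+\beta(d,z+1)$. By (\ref{eq:beta}), the last terms add up to $\kappa+O(1/n)$. Hence the displayed expression is the index of the tree with parameter $i$. By (\ref{eq:theta}),
$$146\,g(54,4)<219\,g(52,4)\qquad\text{and}\qquad218\,g(52,4)<147\,g(54,4).$$
So for large $n$ the unique best value of $i$ in its residue class is the one in $[-218,146]$.
\end{proof}

\end{document}
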